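\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title[The Galois form of Hilbert's irreducibility theorem]{The Galois form of Hilbert's irreducibility theorem \\ admits no polynomial bound}
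\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an effectivity problem: given an irreducible $F \in \Z[T,Y]$, is there a rational number $t$, of height polynomial in the degree and the logarithmic height of $F$, such that $F(t,Y)$ has the same Galois group as $F$? We show that the answer is no. We also determine the correct growth for separable polynomials with nilpotent Galois group and rational branch points. If the degree and the logarithmic height are at most $D$, the worst case in this class is $\exp(\Theta((\log D)^2/\log\log D))$. The lower bounds come from smooth numbers and norm equations, and the upper bound comes from the square sieve.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's irreducibility theorem, in the form used in inverse Galois theory, says that a polynomial over $\Q(T)$ keeps its Galois group under infinitely many rational specializations of $T$. This paper is about the size of the first such specialization.

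To fix notation, let $F \in \Z[T,Y]$ be monic in $Y$, with $\deg_Y F \geq 2$, and separable over $\Q(T)$. These assumptions are in force throughout. We write $\deg F$ for the total degree and $H(F)$ for the largest absolute value of a coefficient, and we measure the size of $F$ by
\[
D(F) := \deg F + \log H(F).
\]
Let $\Omega$ be the splitting field of $F$ over $\Q(T)$, and let $G := \Gal(\Omega/\Q(T))$. For $t \in \Q$, let $G_t$ be the Galois group of the splitting field of $F(t,Y)$ over $\Q$. When $t = r/s$ in lowest terms with $s \geq 1$, we put $\height(t) := \max\{|r|, s\}$. By Hilbert's theorem, the quantity
\[
\tau(F) := \min\left\{\height(t) : t \in \Q, \ G_t \simeq G\right\}
\]
is finite.

\medskip
\noindent
{\bf Problem}

\noindent
\emph{Is there an absolute constant $C$ such that $\tau(F) \leq D(F)^C$ for every irreducible $F$?}
\medskip

Note that $F$ is described by $D(F)^{O(1)}$ bits. Interpolation can therefore be expected to spoil only polynomially many specializations, and a count of parameters suggests a positive answer.

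\subsection{The question of D\`ebes and Walkowiak}
The Problem is the Galois form of a question of D\`ebes and Walkowiak \cite{DW}, who asked whether the least integer $t \geq 0$ for which $F(t,Y)$ is \emph{irreducible} is bounded polynomially in $\deg F$ and $\log H(F)$. Explicit bounds for that integer are due to Schinzel and Zannier \cite{SZ} and Walkowiak \cite{Wal}, among others; see \cite{CDHNV} for several variables. If one root of $F$ generates $\Omega$, then preserving irreducibility and preserving the Galois group are the same thing, and in this case a polynomial bound is known \cite{Wal, DW}.

For general $F$, bounds for $\tau(F)$ are obtained from estimates for
\[
E_F(B) := \#\left\{t \in \Z : |t| \leq B, \ G_t \not\simeq G\right\};
\]
see the discussion by Bonolis, Pierce and Woo in \cite[\S 2.1]{BPW}. Following work of Cohen \cite{Coh} and of Castillo and Dietmann \cite{CD}, Paredes and Sasyk \cite[Thm. 1.3]{PS} proved that, for irreducible $F$,
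\begin{equation}\label{PS}
E_F(B) \ll_{\deg F} (1+\log H(F))^{6} B^{1/2}.
\end{equation}
Thus $\tau(F)$ is polynomial in $\log H(F)$ when the degree is fixed. The constant they give in \eqref{PS} is exponential in $|G|$, so the Problem comes down to the dependence on the degree. We know of no earlier superpolynomial lower bound for $\tau(F)$.

\subsection{Main goals}
We have two aims:
\begin{enumerate}
\item[(I)] to answer the Problem in the negative;
\item[(II)] to find the growth that replaces a polynomial bound, for covers with nilpotent Galois group and rational branch points.
\end{enumerate}

\subsection{Main results I: irreducible polynomials}
Our answer to the Problem is as follows.

\begin{theorem}[Failure of a Polynomial Bound]\label{main-irreducible}
There is an absolute constant $c>0$ such that, for every sufficiently large $D$, there exists an irreducible $F \in \Z[T,Y]$, monic in $Y$, with the following properties:
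\begin{enumerate}
\item[(i)] $D(F) \leq D$;
\item[(ii)] $|G_t| \leq |G|/2$ for every $t \in \Q$ with
\[
\height(t) \leq D^{\,c \log\log D/\log\log\log D}.
\]
\end{enumerate}
\end{theorem}

For such an $F$ we have $E_F(B) = 2B+1$ for an integer $B$ that grows faster than any power of $D$. Consequently, the constant in \eqref{PS} cannot be made polynomial in the degree, even if the exponent $1/2$ is relaxed.

\begin{corollary}
There are no constants $C, \eta > 0$ such that $E_F(B) \leq D(F)^{C} B^{1-\eta}$ for all irreducible $F$ and all $B \geq 1$.
\end{corollary}

\subsection{Main results II: nilpotent covers with rational branch points}
Let $\cN(D)$ be the set of all $F$, not necessarily irreducible, such that $D(F) \leq D$, the group $G$ is nilpotent, and every finite branch point of $\Omega/\Q(T)$ is rational.

\begin{theorem}[Sharp Growth for Nilpotent Covers]\label{main-nilpotent}
There are absolute constants $c_1, c_2 > 0$ such that, for every sufficiently large $D$,
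\[
\exp\left(c_1 \frac{(\log D)^2}{\log\log D}\right)
\leq
\max_{F \in \cN(D)} \tau(F)
\leq
\exp\left(c_2 \frac{(\log D)^2}{\log\log D}\right).
\]
The lower bound holds already for regular extensions with $G$ an elementary abelian $2$-group. In the upper bound, the specialization may be taken to be a positive integer.
\end{theorem}

The mechanism behind both lower bounds is that a splitting field may have very many quadratic subfields. Each of them spoils few specializations, but smooth numbers allow us to arrange that every small $t$ is spoiled by one of them. The production of squares from smooth numbers by linear algebra is the idea of Dixon's factoring algorithm \cite{Dix}; see also \cite{CGPT}. Bui, Pratt and Zaharescu \cite{BPZ} used it to find square products in short intervals. Here it has to succeed for all small $t$ at once.

For Theorem \ref{main-irreducible} there is a further difficulty. A field containing $m$ independent square roots has degree at least $2^m$, so the square roots must be placed in the Galois closure of a much smaller field, with control of heights. At the level of groups, this is possible because a transitive $2$-group of degree $n$ may need $\gg n/\sqrt{\log n}$ generators, as shown by Kov\'acs and Newman \cite{KN}. The construction in \S\ref{sec-number-field} is an arithmetic realization of that phenomenon.

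We should also state the limits of these results. They do not address the question of \cite{DW} about irreducibility. The polynomials in Theorem \ref{main-irreducible} are irreducible over $\Q$ but not over $\overline{\Q}$. Finally, we do not determine the maximal order of $\tau(F)$ over all irreducible $F$, or over all separable $F$.

\subsection{Outline of the paper}
In \S\ref{sec-covering} we find linear polynomials of which many take smooth values at each small $t$. In \S\ref{sec-prelim} we collect facts about specializations and heights. In \S\ref{sec-function-field} and \S\ref{sec-number-field} we construct a function field and a number field whose Galois closures contain many prescribed square roots. We combine them in \S\ref{sec-choices} to prove Theorem \ref{main-irreducible}. Theorem \ref{main-nilpotent} is proved in \S\ref{sec-sieve}. From now on, all implied constants are absolute.

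\section{Derivation of the covering estimate}\label{sec-covering}

A positive integer is \emph{$y$-smooth} if none of its prime factors exceeds $y$. Let $\Psi(x,y)$ count the $y$-smooth integers up to $x$. By Canfield, Erd\H{o}s and Pomerance \cite[Thm. 3.1]{CEP}, there is an absolute constant $u_0$ such that
\begin{equation}\label{CEP}
\Psi(x, x^{1/u}) \geq x\, u^{-2u} \qquad \text{for all } x \geq 1 \text{ and } u \geq u_0.
\end{equation}

\begin{proposition}\label{covering}
Let $u \geq u_0$ and $y \geq 2$, and put $\delta := u^{-2u}/36$. Let $m, B$ be positive integers such that
\begin{equation}\label{covering-hyp}
8m^2 \leq B \leq y^{u/2}, \qquad \delta m \geq 24 \log B.
\end{equation}
Then there exist pairwise non-proportional $f_1, \ldots, f_m \in \Z[T]$, of degree $1$ and with $H(f_i) \leq B$, having the following property. For every $t = r/s$ in lowest terms with $s \geq 1$ and $\height(t) \leq B$, there are at least $\delta m/2$ indices $i$ for which the integer $s f_i(t)$ is positive and $y$-smooth.
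\end{proposition}

\begin{proof}
Take $f_i = a_i T + b_i$, where the $a_i$ and $b_i$ are independent and uniformly distributed among the integers in $[-B,B]$. Fix $t = r/s$, of height $h \leq B$.

We claim that each integer $n$ with $1 \leq n \leq Bh/2$ has at least $B/(2h)$ representations $n = ar + bs$ with $|a|, |b| \leq B$. Suppose that $s = h$; if $|r| = h$, exchange the roles of $a$ and $b$. The interval $[-B/2, B/2]$ contains $B$ consecutive integers, so at least $\lfloor B/h \rfloor \geq B/(2h)$ of its elements $a$ satisfy $ar \equiv n \pmod{h}$. For each of them, $b = (n-ar)/s$ is an integer with $|b| \leq B$. This proves the claim.

Put $x = Bh/2$. As $x \leq y^u$, \eqref{CEP} gives $\Psi(x,y) \geq x u^{-2u}$. Hence $s f_i(t) = a_i r + b_i s$ is positive and $y$-smooth with probability at least
\[
\frac{1}{(2B+1)^2} \cdot \frac{B}{2h} \cdot \frac{Bh}{2}\, u^{-2u} \geq \delta.
\]
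By Chernoff's inequality, the probability that this happens for fewer than $\delta m/2$ indices is at most $e^{-\delta m/8} \leq B^{-3}$. There are at most $3B^2$ values of $t$, so the probability of failure for some $t$ is at most $3/B \leq 3/8$.

The event $a_i = 0$ has probability $1/(2B+1)$. For $i < j$, the event that $a_i \neq 0$ and $a_i b_j = a_j b_i$ has at most the same probability. Together these events have probability at most $m^2/(2B) \leq 1/16$. Therefore a suitable choice exists.
\end{proof}

\section{Preliminaries on specializations and heights}\label{sec-prelim}

\subsection{Specializations}
Let $\Delta \in \Z[T]$ be the discriminant of $F$ with respect to $Y$. For $t \in \Q$, let $\mathfrak P$ be a prime above $T-t$ in the integral closure of $\Q[T]$ in $\Omega$. It is standard that, when $\Delta(t) \neq 0$, the prime $\mathfrak P$ is unramified and $G_t$ is isomorphic to its decomposition group $G_{\mathfrak P} \subseteq G$. The next lemma needs no assumption on $\Delta(t)$.

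\begin{lemma}\label{drop}
Let $g \in \Q[T]$ be a square in $\Omega$ but not in $\Q(T)$. If $t \in \Q$ and $g(t)$ is the square of a nonzero rational number, then $|G_t| \leq |G|/2$.
\end{lemma}

\begin{proof}
The prime $T-t$ splits in $\Q(T, \sqrt{g})$, so at least two primes of $\Omega$ lie above it. They all have the same residue degree, which is thus at most $|G|/2$. Since $F$ is monic, its roots are integral over $\Q[T]$, and so $F(t,Y)$ splits completely over the residue field of $\mathfrak P$.
\end{proof}

\subsection{Defining polynomials of small height}
Let $\cR$ be the integral closure of $\Z[T]$ in a fixed algebraic closure of $\Q(T)$.

\begin{definition}
Let $R \geq 1$. An element $\eta \in \cR$ is \emph{$R$-bounded} if
\[
|\varphi(\eta)| \leq (2+|\varphi(T)|)^R
\]
for every ring homomorphism $\varphi : \cR \to \C$.
\end{definition}

\begin{lemma}\label{defining}
Let $K/\Q(T)$ be an extension of degree $n \geq 2$, generated by $h$ elements that are $R$-bounded. Then $K$ is generated by a root of an irreducible $F \in \Z[T,Y]$, monic in $Y$, with
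\[
D(F) \ll n\left(R + \log(hn)\right).
\]
\end{lemma}

\begin{proof}
Call the generators $\eta_1, \ldots, \eta_h$. For integers $c_\nu$, the element $\eta = \sum_\nu c_\nu \eta_\nu$ generates $K$ unless one of $\binom{n}{2}$ nonzero linear forms vanishes at $(c_\nu)$. We may therefore take $0 \leq c_\nu \leq n^2$. As $\Z[T]$ is integrally closed, the minimal polynomial $F$ of $\eta$ lies in $\Z[T,Y]$, and $\Z[T,\eta] \simeq \Z[T,Y]/(F)$.

A complex zero $(z,w)$ of $F$ defines a homomorphism $\Z[T,\eta] \to \C$, which extends to $\cR$ by integrality. Hence $|w| \leq h n^2 (2+|z|)^R$. Each coefficient $a(T)$ of $F$, viewed as a polynomial in $Y$, then satisfies
\[
|a(z)| \leq (2hn^2)^n (2+|z|)^{nR} \qquad (z \in \C).
\]
It follows that $\deg a \leq nR$, and Cauchy's estimate on the unit circle gives $H(F) \leq (2hn^2 3^R)^n$.
\end{proof}

\subsection{Number fields}
We write $d_K$ for the absolute value of the discriminant of a number field $K$.

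\begin{lemma}\label{nf}
Let $K$ be a number field of degree $n$.
\begin{enumerate}
\item[(i)] If $K$ is unramified at all primes outside a finite set $\Sigma$, then
\[
\log d_K \leq (n-1) \sum_{p \in \Sigma} \log p + n |\Sigma| \log n.
\]
\item[(ii)] The class group of $K$ is generated by at most $n + \log_2 d_K$ integral ideals, each of norm at most $d_K^{1/2}$. Here $\log_2$ is the logarithm to base $2$.
\item[(iii)] The field $K$ has a $\Q$-basis of algebraic integers whose conjugates all have absolute value at most $d_K^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Hensel's bound for the different; see \cite[\S 1]{Ser}.

By Minkowski's bound, each ideal class contains an integral ideal of norm at most $d_K^{1/2}$. The number of such ideals is at most $d_K \zeta_K(2) \leq 2^n d_K$. A finite group of order $h$ is generated by at most $\log_2 h$ elements, so (ii) follows.

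For (iii), give $K \otimes \R = \R^{r_1} \times \C^{r_2}$ the supremum norm. The unit ball has volume $2^{r_1}\pi^{r_2}$ and $\cO_K$ has covolume $2^{-r_2} d_K^{1/2}$. By Minkowski's second theorem, the product of the successive minima is at most $d_K^{1/2}$. Each minimum is at least $1$, so each is at most $d_K^{1/2}$.
\end{proof}

\section{Square roots of linear polynomials}\label{sec-function-field}

Adjoining $k^2$ independent square roots directly would cost degree $2^{k^2}$. The outcome of this section is that degree $4^k$ is enough if we only want them in the Galois closure.

\begin{proposition}\label{function-field}
Let $k \geq 2$ and $B \geq 1$. Let $f_{ij} \in \Z[T]$, for $1 \leq i, j \leq k$, be pairwise non-proportional polynomials of degree $1$ with $H(f_{ij}) \leq B$. Then there is an extension $K_1/\Q(T)$ of degree at most $4^k$ such that:
\begin{enumerate}
\item[(i)] every $f_{ij}$ is a square in the Galois closure of $K_1/\Q(T)$;
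\item[(ii)] $K_1$ is generated by $2k$ elements that are $R$-bounded, where $R = k 2^k (4k + \log_2 B)$.
\end{enumerate}
\end{proposition}

\subsection{Choosing auxiliary norms}
For $1 \leq i \leq k$, define
\[
P_i(X,T) := \prod_{\epsilon \in \{\pm 1\}^k} \left(X + \epsilon_1 \sqrt{f_{i1}} + \cdots + \epsilon_k \sqrt{f_{ik}}\right).
\]
The product is even in each square root, so $P_i \in \Z[X,T]$. It has degree $2^k$ in $X$ and degree at most $2^{k-1}$ in $T$.

\begin{lemma}\label{aux-norms}
There are integers $0 \leq z_i \leq 8^k$ such that the polynomials $g_i(T) := P_i(z_i, T)$ are nonconstant, separable and pairwise coprime in $\Q[T]$.
\end{lemma}

\begin{proof}
The polynomials $f_{i1}, \ldots, f_{ik}$ are independent modulo squares. The $2^k$ signed sums of their square roots are therefore distinct and conjugate over $\Q(T)$. Hence $P_i$ is irreducible over $\Q(T)$ and, being monic in $X$, it is irreducible in $\Q[X,T]$. It has positive degree in $T$, since its splitting field is ramified at the zero of $f_{i1}$. By Gauss's lemma, $P_i$ is irreducible in $\Q(X)[T]$, and there it divides neither $\partial P_i/\partial T$ nor any nonzero element of $\Q[T]$.

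Suppose that $z_1, \ldots, z_{i-1}$ have been chosen. By the above,
\[
\Res_T\left(P_i, \ g_1 \cdots g_{i-1} \frac{\partial P_i}{\partial T}\right)
\]
is a nonzero polynomial in $X$. Its product with the leading coefficient of $P_i$ in $T$ has degree at most $(k+1)2^{2k-1} + 2^k \leq 8^k$. We take for $z_i$ any integer in $[0, 8^k]$ at which this product does not vanish.
\end{proof}

\subsection{Proof of part (i) of Proposition \ref{function-field}}
The product of those factors of $P_i(z_i,T)$ that have $\epsilon_j = 1$ is even in every square root other than $\sqrt{f_{ij}}$. It therefore equals $x_{ij} + w_{ij}\sqrt{f_{ij}}$ with $x_{ij}, w_{ij} \in \Z[T]$. The remaining factors have product $x_{ij} - w_{ij}\sqrt{f_{ij}}$, and so
\begin{equation}\label{norm-identity}
x_{ij}^2 - g_i = f_{ij} w_{ij}^2.
\end{equation}
Here $w_{ij} \neq 0$, because $g_i$ is not a square.

By Lemma \ref{aux-norms}, the field $L_1 := \Q(T)(\sqrt{g_1}, \ldots, \sqrt{g_k})$ has degree $2^k$ over $\Q(T)$. Let $\sigma_i$ be the automorphism that changes the sign of $\sqrt{g_i}$ and fixes the other $\sqrt{g_h}$. We set
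\[
\beta_j := \prod_{i=1}^{k} \left(x_{ij} + \sqrt{g_i}\right) \in L_1^{\ast},
\qquad
K_1 := L_1\left(\sqrt{\beta_1}, \ldots, \sqrt{\beta_k}\right).
\]
Then $[K_1 : \Q(T)] \leq 4^k$. The Galois closure of $K_1$ contains $L_1$ and the square roots of all conjugates of the $\beta_j$. By \eqref{norm-identity},
\[
\beta_j \, \sigma_i(\beta_j) = f_{ij} \, w_{ij}^2 \prod_{h \neq i} \left(x_{hj} + \sqrt{g_h}\right)^2,
\]
so the Galois closure contains $\sqrt{f_{ij}}$. \qed

\subsection{Proof of part (ii) of Proposition \ref{function-field}}
The generators $\sqrt{g_i}$ and $\sqrt{\beta_j}$ lie in $\cR$. Fix a homomorphism $\varphi : \cR \to \C$, and put $A := 2 + |\varphi(T)|$ and $\lambda := 4k + \log_2 B$. The image of each factor of $P_i(z_i,T)$ has absolute value at most $8^k + kBA \leq A^{\lambda}$. Since $x_{ij}$ is the average of two products of $2^{k-1}$ such factors, both $|\varphi(x_{ij})|$ and $|\varphi(\sqrt{g_i})|$ are at most $A^{2^{k-1}\lambda}$. Hence
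\[
|\varphi(\beta_j)| \leq \left(2A^{2^{k-1}\lambda}\right)^k \leq A^{k 2^k \lambda},
\]
and all $2k$ generators are $R$-bounded. \qed

\section{Square roots of small primes}\label{sec-number-field}

Over $\Q$ we can do much better than in \S\ref{sec-function-field}, since auxiliary primes with prescribed splitting are available.

\begin{proposition}\label{number-field}
Let $k$ be a sufficiently large integer and put $y := 2^k$. There is a number field $K_0$, with
\[
[K_0 : \Q] \leq 2y^2, \qquad \log d_{K_0} \leq y^{O(1)},
\]
whose Galois closure over $\Q$ contains $\sqrt{p}$ for every prime $p \leq y$.
\end{proposition}

The proof uses Linnik's theorem \cite[Ch. 18]{IK}, which says that each reduced residue class modulo $Q \geq 2$ contains a prime of size $Q^{O(1)}$. It also uses the following criterion.

\begin{theorem}[Tate {\cite[p. 198]{Tat}}]\label{tate}
Let $L/\Q$ be a finite abelian extension with Galois group $\Gamma$ and decomposition groups $\Gamma_v$. Assume that $\bigwedge^2 \Gamma$ is generated by the images of the groups $\bigwedge^2 \Gamma_v$. Then every element of $\Q^{\ast}$ that is a local norm from $L$ at all places lies in $N_{L/\Q}(L^{\ast})$.
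\end{theorem}

Tate states this for Galois extensions, under the hypothesis that $H^3(\Gamma, \Z) \to \prod_v H^3(\Gamma_v, \Z)$ is injective. The version above follows from the natural isomorphism $H^3(\Gamma,\Z) \simeq \Hom(\bigwedge^2 \Gamma, \Q/\Z)$ for finite abelian groups.

\subsection{Choosing a multiquadratic field}
Let $M := 8\prod_{p \leq y} p$, so that $\log M \ll y$. Apply Linnik's theorem to the classes $1 + jM$ modulo $M^2$, for $1 \leq j \leq \binom{2k}{2}$. This gives distinct primes
\[
r_{ab} \equiv 1 \pmod{M} \qquad (1 \leq a < b \leq 2k)
\]
with $\log r_{ab} \ll y$. For $1 \leq i \leq 2k$, we set
\[
q_i := \ell_i \prod_{a < i} r_{ai},
\]
where $\ell_i$ is a prime chosen so that
\[
\ell_i \equiv 1 \ \Big(\mathrm{mod}\ M \prod_{a<i} r_{ai}\Big),
\qquad
\left(\frac{q_i}{r_{ab}}\right) =
\begin{cases}
-1 & \text{if } a = i, \\
+1 & \text{if } a \neq i \text{ and } b \neq i.
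\end{cases}
\]
These conditions hold for all $\ell_i$ in a suitable reduced class modulo $M\prod_{a<b} r_{ab}$. Linnik's theorem thus allows us to take $\log q_i \ll k^2 y$.

In the field of $r_{ab}$-adic numbers, $q_b$ is a uniformizer, $q_a$ is a non-square unit, and every other $q_i$ is a square. In particular, the $q_i$ are independent modulo squares, so
\[
L_0 := \Q\left(\sqrt{q_1}, \ldots, \sqrt{q_{2k}}\right)
\]
has degree $4^k = y^2$. Its Galois group $\Gamma$ is generated by elements $\sigma_1, \ldots, \sigma_{2k}$, where $\sigma_i$ changes the sign of $\sqrt{q_i}$ only. The same local description shows that the decomposition group at $r_{ab}$ is $\langle \sigma_a, \sigma_b \rangle$. The elements $\sigma_a \wedge \sigma_b$ generate $\bigwedge^2 \Gamma$, so Theorem \ref{tate} applies to $L_0$.

By Lemma \ref{nf}(i) we have $\log d_{L_0} \leq y^{O(1)}$. Let $\Sigma$ consist of the primes dividing $M q_1 \cdots q_{2k}$, together with the primes dividing the norms of the ideals given by Lemma \ref{nf}(ii) for $L_0$. Then
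\begin{equation}\label{Sigma-size}
\sum_{p \in \Sigma} \log p \leq y^{O(1)},
\end{equation}
and $\cO := \cO_{L_0}[1/p : p \in \Sigma]$ is a principal ideal domain.

\subsection{Solving the norm equations}

\begin{lemma}\label{norm-equation}
For every prime $p \leq y$ there is a unit $\gamma_p \in \cO^{\ast}$ with $N_{L_0/\Q}(\gamma_p) = p$.
\end{lemma}

\begin{proof}
We first check that $p$ is a local norm at every place $v$. The $q_i$ are positive and congruent to $1$ modulo $M$, so the real place and all primes $v \leq y$ split completely in $L_0$. If $v > y$ divides no $q_i$, then $v$ is unramified, and the unit $p$ is a local norm. If $v$ divides some $q_i$, then $v \equiv 1 \pmod{M}$, and $p$ is a square in $\Q_v$ by quadratic reciprocity. Squares are local norms, because the quotient of $\Q_v^{\ast}$ by the norm group is isomorphic to $\Gamma_v$, which is killed by $2$.

By Theorem \ref{tate}, we have $p = N_{L_0/\Q}(\gamma)$ for some $\gamma \in L_0^{\ast}$. For each rational prime $v \notin \Sigma$, the valuations of $\gamma$ at the primes above $v$ then sum to zero, and $\Gamma$ permutes these primes transitively. Hence $\gamma\cO$ is a product of fractional ideals of the form $\sigma(\mathfrak l)/\mathfrak l$, with $\sigma \in \Gamma$ and $\mathfrak l$ a prime of $\cO$. Writing $\mathfrak l = \lambda \cO$, we see that such an ideal is generated by $\sigma(\lambda)/\lambda$, which has norm $1$. Dividing $\gamma$ by these generators gives $\gamma_p$.
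\end{proof}

\subsection{Proof of Proposition \ref{number-field}}
For $I \subseteq \{1, \ldots, 2k\}$, let $I^c$ denote its complement and put
\[
\nu(I) := \prod_{i \in I} (1 + \sigma_i) \in \Z[\Gamma].
\]
We let $\Z[\Gamma]$ act on $L_0^{\ast}$ exponentially. Since $\binom{2k}{k} \geq 2^k = y$, we may assign distinct $k$-element subsets $I_p$ to the primes $p \leq y$. Define
\[
\alpha := \prod_{p \leq y} \gamma_p^{\,\nu(I_p^c)} \in \cO^{\ast},
\qquad
K_0 := L_0(\sqrt{\alpha}).
\]
The field $K_0$ has degree at most $2y^2$, and it is unramified at the primes outside $\Sigma$ because $2 \in \Sigma$. Lemma \ref{nf}(i) and \eqref{Sigma-size} give $\log d_{K_0} \leq y^{O(1)}$.

Fix $p \leq y$. The element $\nu(I_p)\nu(I_p^c)$ acts as the norm $N_{L_0/\Q}$. If $p' \neq p$, then $I_p \not\subseteq I_{p'}$, so some index $i$ lies in both $I_p$ and $I_{p'}^c$. In that case $\nu(I_p)\nu(I_{p'}^c)$ is divisible by $(1+\sigma_i)^2 = 2(1+\sigma_i)$. It follows that
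\[
\alpha^{\nu(I_p)} \in p \cdot (L_0^{\ast})^2.
\]
The left-hand side is a product of conjugates of $\alpha$, each of which is a square in the Galois closure of $K_0$. Hence $p$ is a square there too. \qed

\section{Completing the proof of Theorem \ref{main-irreducible}: choice of parameters}\label{sec-choices}

\subsection{Choice of $y$, $m$, $u$ and $B$}
Let $k$ be a large integer, and set
\[
y := 2^k, \qquad m := k^2, \qquad u := \frac{\log k}{4 \log\log k}, \qquad B := \lfloor y^{u/2} \rfloor.
\]
Since $u \leq \log k$, we have $u^{2u} \leq k^{1/2}$. In the notation of Proposition \ref{covering}, this gives $\delta m \geq k^{3/2}/36$, while $\log B \leq k \log k$. Thus, for large $k$, the conditions \eqref{covering-hyp} hold and $\delta m/2 \geq 2$. We label the resulting linear polynomials $f_{ij}$, with $1 \leq i, j \leq k$.

Let $K_1$ and $K_0$ be the fields of Propositions \ref{function-field} and \ref{number-field}, and let $K$ be their compositum. Then $[K : \Q(T)] \leq 2y^4$. By Proposition \ref{function-field}(ii) and Lemma \ref{nf}(iii), the field $K$ is generated by at most $2k + 2y^2$ elements that are $R$-bounded, with $R \leq y^{O(1)}$. Lemma \ref{defining} now provides an irreducible $F \in \Z[T,Y]$, monic in $Y$, that defines $K$ and satisfies
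\begin{equation}\label{size-F}
D(F) \leq 2^{Ak}
\end{equation}
for an absolute constant $A$. Every $f_{ij}$ and every prime $p \leq y$ is a square in the splitting field $\Omega$ of $F$.

Let $t = r/s$ have height at most $B$. By Proposition \ref{covering}, there are two distinct polynomials $f$ and $\tilde f$ among the $f_{ij}$ such that $n := s f(t)$ and $\tilde n := s \tilde f(t)$ are positive and $y$-smooth. Put
\[
g(T) := n \tilde n \, f(T) \tilde f(T).
\]
This polynomial is a square in $\Omega$. It is not a square in $\Q(T)$, as $f$ and $\tilde f$ are not proportional. Finally, $g(t) = (n \tilde n/s)^2 \neq 0$. Lemma \ref{drop} gives $|G_t| \leq |G|/2$.

\subsection{Choice of $k$}
Given a large $D$, take $k := \lfloor A^{-1} \log_2 D \rfloor$. Then $D(F) \leq D$ by \eqref{size-F}, and
\[
\log B \gg \frac{k \log k}{\log\log k} \gg \frac{\log D \, \log\log D}{\log\log\log D}.
\]
This proves Theorem \ref{main-irreducible}. \qed

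\section{Application of the square sieve: proof of Theorem \ref{main-nilpotent}}\label{sec-sieve}

\subsection{The lower bound}
For large $D$, set
\[
m := \lfloor D^{1/2} \rfloor, \qquad y := m^{1/2}, \qquad u := \frac{\log m}{8 \log\log m}, \qquad B := \lfloor y^{u/2} \rfloor.
\]
Then $\log B \asymp (\log D)^2/\log\log D$ and $u^{2u} \leq m^{1/4}$, so that $\delta m \geq m^{3/4}/36$. Hence \eqref{covering-hyp} holds and $\delta m/2 > y + 1$. With the polynomials of Proposition \ref{covering}, define
\[
F(T,Y) := \prod_{i=1}^{m} \left(Y^2 - f_i(T)\right).
\]
Its splitting field is a regular extension with group $(\Z/2\Z)^m$ and rational branch points. Also $D(F) \leq 2m + m\log(2B+1) \leq D$, so $F \in \cN(D)$.

Let $t = r/s$ have height at most $B$. More than $y+1$ of the values $f_i(t)$ have their classes in the subspace of $\Q^{\ast}/(\Q^{\ast})^2$ spanned by $s$ and the primes up to $y$. That subspace has dimension at most $y+1$ over $\F_2$. Therefore some nonempty product $g$ of distinct $f_i$ takes a nonzero square value at $t$. As $g$ is separable and nonconstant, Lemma \ref{drop} gives $G_t \not\simeq G$. We conclude that $\tau(F) > B$.

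\subsection{Choosing the exceptional primes}
We turn to the upper bound. Let $F \in \cN(D)$, with $D$ large. Expanding the Sylvester determinant shows that
\[
\deg \Delta \leq 2D^2, \qquad \log H(\Delta) \ll D^2.
\]
From here on, $f_1, \ldots, f_h \in \Z[T]$ denote the primitive linear polynomials, with positive leading coefficients, whose zeros are the finite branch points of $\Omega/\Q(T)$. Each of them divides $\Delta$ in $\Z[T]$, so $h \leq 2D^2$ and $H(f_i) \leq H(\Delta)$.

Let $\cS$ consist of $2$ and of the primes dividing the content of $\Delta$, the leading coefficient of some $f_i$, or some resultant $\Res(f_i, f_j)$ with $i \neq j$. Then $|\cS| \ll D^6$. Setting $y := D^7$, we have
\begin{equation}\label{y-bounds}
|\cS| \leq y, \qquad h \leq y, \qquad \log H(f_i) \leq y.
\end{equation}

\begin{lemma}\label{criterion}
Let $t \in \Z$ satisfy $\Delta(t) \neq 0$. Assume that for each $i$ there is a prime $p \notin \cS$ such that $\ord_p f_i(t)$ is odd. Then $G_t \simeq G$.
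\end{lemma}

\begin{proof}
Suppose that $G_{\mathfrak P} \neq G$. Since $G$ is nilpotent, $G_{\mathfrak P}$ lies in a normal subgroup of prime index $\ell$. The fixed field $K$ of that subgroup is cyclic of degree $\ell$ over $\Q(T)$, and $T-t$ splits completely in it. In particular, $K$ has a place with residue field $\Q$, so $K$ is regular over $\Q$.

By the Riemann--Hurwitz formula, $K/\Q(T)$ has a finite branch point, which is rational by hypothesis. The ramification there is total and tame, so the inertia group, of order $\ell$, embeds in $\Q^{\ast}$. Hence $\ell = 2$, and
\[
K = \Q\left(T, \sqrt{g}\right), \qquad g = c \prod_{i \in I} f_i,
\]
with $c$ a squarefree integer and $I$ nonempty.

If a prime $p$ divides $c$, then the $p$-adic Gauss valuation of $\Q(T)$ ramifies in $K$, and so in $\Omega$. This forces $F$ to be inseparable modulo $p$, so that $p$ divides the content of $\Delta$. Thus all prime factors of $c$ lie in $\cS$.

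Now take $i \in I$ and a prime $p \notin \cS$ with $\ord_p f_i(t)$ odd. This prime divides neither $c$ nor any $f_j(t)$ with $j \neq i$. Hence $g(t)$ is not a square, which contradicts the splitting of $T-t$ in $K$.
\end{proof}

It remains to show that the hypothesis of Lemma \ref{criterion} seldom fails.

\begin{proposition}\label{sieve}
Let $y$ be sufficiently large, and set
\[
u := \frac{8\log y}{\log\log y}, \qquad Z := y^u, \qquad B := Z^{10}.
\]
Let $f = aT + b \in \Z[T]$ be primitive, with $a \neq 0$ and $\log H(f) \leq y$. Let $\cS$ be a set of at most $y$ primes that contains the prime factors of $2a$. Then there are at most $B/y^2$ integers $1 \leq t \leq B$ such that $f(t) \neq 0$ and $\ord_p f(t)$ is even for all $p \notin \cS$.
\end{proposition}

For each such $t$ we may write $f(t) = \pm e w^2$, where $w \in \Z$ and $e$ is a product of distinct primes in $\cS$. We treat the cases $e \leq Z$ and $e > Z$ separately.

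\subsection{Proof of Proposition \ref{sieve}: the case $e \leq Z$}
Here we use the square sieve of Heath-Brown \cite{HB}. Let $\cP$ be the set of primes in $(Z^3, 2Z^3]$ that are not in $\cS$, so that $|\cP| \gg Z^3/\log Z$. Fix $c = \pm e$. A nonzero value $f(t)$ with $1 \leq t \leq B$ has $O(y + \log B)$ prime factors. Thus, if $c f(t)$ is a nonzero square, then
\[
\sum_{q \in \cP} \left(\frac{c f(t)}{q}\right) \geq \frac{|\cP|}{2}.
\]
The number of such $t$ is therefore at most
\[
\frac{4}{|\cP|^2} \sum_{1 \leq t \leq B} \Bigg( \sum_{q \in \cP} \left(\frac{c f(t)}{q}\right) \Bigg)^2
\leq
\frac{4B}{|\cP|} + 4 \max_{\substack{q, q' \in \cP \\ q \neq q'}} \Bigg| \sum_{1 \leq t \leq B} \left(\frac{at+b}{qq'}\right) \Bigg|.
\]
Since $a$ is coprime to $qq'$, the last sum vanishes over each complete period, and it is bounded by $qq' \leq 4Z^6$. Summing over the at most $2Z$ values of $c$, we find that this case contributes
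\begin{equation}\label{small-e}
O(Z^8 \log Z) = O(B/Z).
\end{equation}

\subsection{Proof of Proposition \ref{sieve}: the case $e > Z$}
As $f$ is primitive, it has at most one zero modulo any positive integer. The number of $t$ for which $e$ has a prime factor larger than $Z$ is thus at most
\begin{equation}\label{large-prime}
y\left(B/Z + 1\right).
\end{equation}
For the remaining $t$, the integer $e$ has a divisor $e' \in (Z, Z^2]$, and each such $e'$ divides $f(t)$ for at most $2B/e'$ values of $t$.

We sum over $e'$ by Rankin's method. Define $\sigma \in (0,1)$ by $y^{\sigma} = u^{1/2}$. Then
\[
\sum_{p \in \cS} p^{\sigma - 1} \leq y^{\sigma} \sum_{p \leq y} \frac{1}{p} + |\cS|\, y^{\sigma-1} \ll u^{1/2} \log\log y = o(\log y).
\]
Since each $e'$ is squarefree and composed of primes in $\cS$, it follows that
\begin{equation}\label{rankin}
\sum_{e' > Z} \frac{2B}{e'}
\leq
2B Z^{-\sigma} \prod_{p \in \cS} \left(1 + p^{\sigma-1}\right)
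= B\, u^{-u/2} y^{o(1)}
= B\, y^{-4+o(1)}.
\end{equation}
For large $y$, the sum of \eqref{small-e}, \eqref{large-prime} and \eqref{rankin} is at most $B/y^2$. This proves Proposition \ref{sieve}. \qed

\subsection{The upper bound}
By \eqref{y-bounds}, Proposition \ref{sieve} applies to each of $f_1, \ldots, f_h$ with $y = D^7$. The number of integers $1 \leq t \leq B$ that fail the hypotheses of Lemma \ref{criterion} is then at most
\[
\deg \Delta + h B/y^2 \leq 2D^2 + B/y < B/2.
\]
Hence $G_t \simeq G$ for some positive integer $t \leq B$. Since
\[
\log B = \frac{80 (\log y)^2}{\log\log y} \ll \frac{(\log D)^2}{\log\log D},
\]
the proof of Theorem \ref{main-nilpotent} is complete. \qed

\end{document}
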